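# Stretched-exponential stability of the Lipkin-Meshkov-Glick time crystal under arbitrary few-body perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kicked Lipkin-Meshkov-Glick model is a standard example of a Floquet time crystal without disorder. Its analysis rests on the conservation of total spin, which a generic perturbation destroys. We prove that period doubling survives every time-periodic few-body perturbation of small strength $\delta$ per spin for a time at least $\exp[c(\delta+1/N)^{-1/6}]$, uniformly in the number $N$ of spins. The driving period and the pulse error stay fixed, and the perturbation needs no symmetry. The result holds for an open set of drives and for all initial states with a small, finite density of flipped spins. The proof constructs a line of invariant curves of the classical limit and shows that it acts as a barrier for the many-body dynamics.

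## I. Introduction

Spontaneous symmetry breaking can involve time as well as space [1]. Although this is excluded in equilibrium under broad assumptions [2], a periodically driven system can respond rigidly at a multiple of the driving period [3]. The first examples used disorder to prevent heating.

Russomanno, Iemini, Dalmonte and Fazio found the same behaviour in the clean, kicked Lipkin-Meshkov-Glick (LMG) model [4]. Their evidence was numerical and semiclassical. All the perturbations they tested conserve the total spin, so the dynamics stays in a space of dimension $N+1$. They asked what happens when the interaction decays with distance.

Later work supports robustness beyond this setting. Spin-wave calculations find subharmonic oscillations with weak nearest-neighbour or power-law couplings [5,6], a self-consistent theory predicts suppressed heating [7], and small chains show paired Floquet states [8].

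The rigorous results we know of concern other regimes. Mean-field theorems control fixed or logarithmically long times [9]. Prethermal theorems give exponentially long times when the interaction accumulated in one period is small [10–12], and their bounds do not grow as a perturbation of a fixed drive is switched off. Slow heating at fixed frequency is known near non-interacting systems with Diophantine frequencies [13]. The kicked LMG model is strongly interacting, and even its classical limit is in general non-integrable.

The aim of this paper is to prove stability at a fixed drive against arbitrary few-body perturbations. A golden-rule estimate would suggest a lifetime of order $\delta^{-2}$. We obtain a stretched exponential.

Several tools are borrowed. The classical step is Kolmogorov's iteration, in a form adapted to elliptic points [14]. Confinement by convexity and rational approximation is Lochak's approach to Nekhoroshev's theorem [15], which has also been used for classical fields [16]. The almost conserved energy is a truncated Magnus series, as in Ref. [10]. What we add is a barrier that encloses the time crystal across total-spin sectors, and estimates that make these tools apply to extensive quantum perturbations uniformly in $N$.

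Section II defines the model and Section III the observables. Section IV states the theorem and its consequences. Sections V and VI give the classical and quantum parts of the proof. Section VII comments on trapped ions, and Section VIII concludes.

## II. The perturbed kicked Lipkin-Meshkov-Glick model

Let $\hat{\mathbf m}=N^{-1}\sum_x\boldsymbol\sigma_x$ for $N$ spins $1/2$. The model of Ref. [4] alternates a rotation of all spins by $\phi$ about the $x$ axis with evolution for a time $\tau$ under

$$NE(\hat{\mathbf m}),\qquad E(\mathbf m)=-\tfrac12(m^z)^2-hm^x .$$

*Driving protocol.* We represent each kick by a pulse, which leaves the Floquet operator unchanged, and take two driving periods as one cycle of unit length. We then consider, more generally,

$$H(t)=N\mathcal H_0(\hat{\mathbf m},t)+V(t),\qquad V=\sum_{|X|\le k}V_X,\qquad \sup_{x,t}\sum_{X\ni x}\|V_X(t)\|\le\delta. \tag{1}$$

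Here $\mathcal H_0$ is a real, symmetrically ordered polynomial, and $V_X$ acts on the spins in $X$. Both are piecewise continuous and 1-periodic in $t$. The sets $X$ are arbitrary, and $V$ may also act during the pulses.

*Initial states.* The classical equation is $\dot{\mathbf m}=2\nabla\mathcal H_0\times\mathbf m$. Let $\mathbf m_*(t)$ be a 1-periodic solution on the unit sphere. The fraction of spins flipped with respect to it is

$$\hat\rho(t)=\tfrac12\left(1-\mathbf m_*(t)\cdot\hat{\mathbf m}\right).$$

Write $\Pi[\cdot]$ for a spectral projector. We allow any initial state in the range of $\Pi[\hat\rho(0)\le\rho_*]$, with $\rho_*>0$ independent of $N$ and $\delta$. This space has dimension exponential in $N$.

## III. Observables in the time-crystal phase

The order parameter is the magnetization. Since

$$|\langle\hat{\mathbf m}\rangle-\mathbf m_*(t)|^2\le4\langle\hat\rho(t)\rangle, \tag{2}$$

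it follows the classical orbit as long as $\hat\rho$ stays small.

Use a periodic global rotation to keep $\mathbf m_*$ at the north pole. This preserves the form (1). In this frame set

$$u=\frac{m^x+im^y}{2},\qquad \rho=\frac{1-m^z}{2},\qquad \eta=\frac{1-|\mathbf m|}{2},\qquad I=\rho-\eta .$$

The two *actions* $A=(\eta,I)$ measure the shortening and the tilt of the total spin. With $\zeta=u/\sqrt{1-2\eta-I}$ we have $I=\zeta\bar\zeta$ and $\{\zeta,\bar\zeta\}=-i$, while $\eta$ Poisson-commutes with every function of $\mathbf m$.

A 1-periodic generator $g(t)$, with flow $\Phi_\sigma$ in an auxiliary time $\sigma$, transforms the Hamiltonian by

$$\mathcal H\mapsto\mathcal H\circ\Phi_1-\int_0^1(\partial_tg)\circ\Phi_\sigma\,d\sigma. \tag{3}$$

Give $\zeta$ and $\bar\zeta$ degree one, and $\eta$ degree two. Suppose that the linearized one-cycle map on the sphere has eigenvalues $e^{\pm i\nu}$, with $\nu$ real and

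$$e^{ij\nu}\ne1\qquad(j=1,2,3,4). \tag{4}$$

By Floquet's theorem, generators of degree two reduce the degree-two part of $\mathcal H_0$ to $\omega\eta+\nu I$. Generators of degrees three and four then remove the monomials of those degrees with unequal powers of $\zeta$ and $\bar\zeta$, and the time dependence of the others. Dropping a scalar, we reach the Birkhoff form

$$\mathcal H=\omega\eta+\nu I+B(\eta,I)+O_5,\qquad B=B_{11}\eta^2+2B_{12}\eta I+B_{22}I^2, \tag{5}$$

where $O_5$ contains degrees five and higher.

We call the orbit **confining** if (4) holds, $B$ is definite, and $B_{12}B_{22}>0$. These are finitely many conditions, and none involves $V$.

## IV. Results

**Theorem.** *Let $\mathbf m_*$ be confining. There are $\rho_0>0$ and $\Lambda\ge1$ such that, for every $0<\rho_*\le\rho_0$, the propagator of (1) satisfies*

$$\big\|\Pi[\hat\rho(t)>\Lambda\rho_*]\;U(t)\;\Pi[\hat\rho(0)\le\rho_*]\big\|\le \frac{C}{t_*}\qquad(0\le t\le t_*), \tag{6}$$

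*where*

$$t_*=\exp\!\left[c\,(\delta+1/N)^{-1/6}\right].$$

*The positive constants $c,C$ depend only on $\mathcal H_0$, the orbit, $\rho_*$ and $k$. All constants can be chosen uniformly under small changes of the coefficients of $\mathcal H_0$.*

### A. Time-crystal phase at $\phi=\pi$

Let $0<h<1$. Perfect kicks exchange the two minima $(h,0,\pm\sqrt{1-h^2})$ of $E$, giving a period-doubled orbit. In the frame that follows the kicks, one cycle is the flow of $E$ for a time $2\tau$. It therefore suffices to expand $E$ in actions.

On the sphere $|\mathbf m|=s$, the minimum is $E_0=-(s^2+h^2)/2$, attained at $m^z=w=\sqrt{s^2-h^2}$. At energy $E_0+\xi$, the component $z=m^z$ obeys

$$\ddot z=2(w^2-2\xi)z-2z^3 .$$

Its squared oscillation amplitude is $b^2=2h^2\xi/w^2+O(\xi^2)$. The anharmonic-oscillator formula gives the frequency

$$\frac{\partial E}{\partial I}=2\sqrt{w^2-2\xi}-\frac{3b^2}{2w}+O(\xi^2)=2w-\frac{2s^2+h^2}{w^3}\,\xi+O(\xi^2).$$

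Thus $E=E_0+2wI-(2s^2+h^2)I^2/w^2+O(I^3)$. Putting $s=1-2\eta$ and multiplying by $2\tau$ yields

$$\nu=4\tau\sqrt{1-h^2},\qquad B=-2\tau\left[2\Big(\eta+\frac{I}{\sqrt{1-h^2}}\Big)^2+\frac{h^2I^2}{1-h^2}\right]. \tag{7}$$

This form is negative definite and all its coefficients are negative. The orbit is therefore confining for every $0<h<1$ and every $\tau>0$ outside the discrete set excluded by (4). This includes the values $h=0.32$, $\tau=0.6$ of Ref. [4], for which $\nu\simeq2.27$.

### B. Robustness for $\phi\ne\pi$

By (4), the orbit and the steps leading to (5) depend continuously on the drive. Being confining is thus an open condition. Each of the above points has a neighbourhood in $(\tau,h,\phi)$ on which the theorem holds, with no exceptional set.

Take $\rho_*$ small. By (2) and (6), once $\delta+1/N$ is small, $\langle\hat m^z\rangle$ changes sign at every kick up to time $t_*$, with amplitude close to $\sqrt{1-h^2}$.

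Product states in an open set of directions satisfy the initial condition up to an error exponentially small in $N$. The broken-symmetry ground states at a field $h_{\rm i}$ near $h$, used in Ref. [4], satisfy it with probability tending to one.

### C. Robustness to perturbations that do not conserve total spin

The theorem covers short-range interactions, random fields in any direction, and site-dependent pulse errors, in any combination. The spin-flip symmetry may be broken.

It also covers slowly decaying interactions. On an open or periodic chain, take couplings $K_{xy}\propto|x-y|^{-\alpha}$ with $\sum_{x\ne y}K_{xy}=N$. For $\alpha\le1/2$,

$$\frac1N\sum_{y\ne x}\left[\Big(\frac N{|x-y|}\Big)^\alpha-1\right]\le2\int_0^1(s^{-\alpha}-1)\,ds\le4\alpha .$$

Hence $\sum_y|K_{xy}-1/N|\le C(\alpha+1/N)$, and for small $\alpha$ the lifetime is at least $\exp[c(\alpha+1/N)^{-1/6}]$. This answers the question of Ref. [4] near $\alpha=0$, in the form of a lifetime bound.

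### D. Floquet states

Suppose $V$ has the period of a single kick, and let $U_F$ be the corresponding Floquet operator. Take $m_*^z(0)>0$ and define

$$\Theta=\frac1T\sum_{j=0}^{T-1}(-1)^jU_F^{-j}\,\mathrm{sgn}(\hat m^z)\,U_F^{j},\qquad T=\lfloor t_*\rfloor .$$

For small $\rho_*$,

$$\|U_F\Theta+\Theta U_F\|\le2/T,\qquad \|(\Theta-1)\,\Pi[\hat\rho(0)\le\rho_*]\|\le C/t_*. \tag{8}$$

The first bound follows by telescoping. For the second, a product basis state with at most $\Lambda\rho_*N$ flips has the wrong sign of $\hat m^z$ with probability at most $e^{-cN}$, by Hoeffding's inequality. There are at most $e^{cN/2}$ such states, so the sign is fixed on their whole span up to an exponentially small error. Now apply (6).

Thus $\Theta$ shifts quasi-energies by $\pi/\tau$, with accuracy $O(1/t_*)$, and is almost isometric on a space of exponential dimension. In this sense the $\pi$-pairing of Ref. [4] persists.

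## V. Classical limit

We choose one invariant curve on each sphere $|\mathbf m|=s$ with $s$ near one, all with the same rotation number. Put $\beta=B_{12}/B_{22}>0$.

**Lemma 1.** *Fix $K\ge1$. For small $\varepsilon$, a transformation (3), with a $\sigma$-dependent generator obeying $g_\sigma,\partial_tg_\sigma=O(\varepsilon^3)$, brings (5) to*

$$\mathcal H=\nu_0I+e(\eta)+a(\zeta,\bar\zeta,\eta,t)\,J^2,\qquad J=I-I_*(\eta). \tag{9}$$

*For some $c_0\in[1,2]$,*

$$a=B_{22}+O(\varepsilon),\qquad e''=\frac{2\det B}{B_{22}}+O(\varepsilon),\qquad I_*=c_0\varepsilon^2-\beta\eta+O(\varepsilon^3). \tag{10}$$

*The functions are real-analytic in the phase-space variables. The bounds, with constants depending on $K$, hold on the complex domain $|\zeta|,|\bar\zeta|\le K\varepsilon$, $|\eta|\le K^2\varepsilon^2$.*

*Proof.* Rescale $\zeta$ by $\varepsilon$, and $\eta$ and $\mathcal H$ by $\varepsilon^2$. Then $\mathcal H=\omega\eta+\nu I+\varepsilon^2B+O(\varepsilon^3)$. Choose $\nu_0=\nu+2c_0B_{22}\varepsilon^2$ so that

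$$|e^{ij\nu_0}-1|\ge\gamma\varepsilon^2/j^2\qquad(j\ge1).$$

The excluded values of $\nu_0$ have measure at most $C\gamma\varepsilon^2$, so this is possible with a fixed small $\gamma$. Completing the square gives the form (9), with $a=\varepsilon^2B_{22}$ and $I_*=c_0-\beta\eta$, plus a remainder $f=O(\varepsilon^3)$.

Work on $|\eta|\le2K^2$ and on bidiscs in $(\zeta,\bar\zeta)$ whose radius $R\ge K$ is large enough that $|I_*|\le R^2/2$. Use the weighted sum of absolute Taylor coefficients as norm, taking the supremum over $\eta,t$ in each coefficient.

Every monomial is a power of $I$ times a power of $\zeta$ or of $\bar\zeta$. Expanding the powers of $I$ about $I_*$ gives a decomposition

$$f=f_0+Jf_1+J^2f_2,$$

where $f_0,f_1$ contain only pure powers of $\zeta$ and $\bar\zeta$. The three maps $f\mapsto f_i$ are bounded because $|I_*|\le R^2/2$. Let $\langle f_0\rangle$ be the time average of the $\zeta,\bar\zeta$-independent term.

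Put $\mathcal Dg=\partial_tg-\nu_0\{I,g\}$. Choose $g=g_0+Jg_1$ by

$$\mathcal Dg_0=f_0-\langle f_0\rangle,\qquad \mathcal Dg_1=f_1+\big(2a\{I,g_0\}+2\Delta a\big)_0 .$$

Here $\Delta(\eta)$ is fixed by requiring the last right-hand side to have zero average. This is possible because $\langle a_0\rangle=\varepsilon^2(B_{22}+O(\varepsilon))$.

On the coefficient of $\zeta^j$, the operator $\mathcal D$ is $\partial_t-ij\nu_0$. Its periodic inverse has norm at most $|e^{ij\nu_0}-1|^{-1}$. Therefore, if $|f|\le\varepsilon^2\mu$ and the radius is reduced by $d$,

$$|g|+|\partial_tg|+|\Delta|\le C\mu d^{-C},\qquad |\mathcal Dg|\le C\varepsilon^2\mu d^{-C}.$$

The transformed Hamiltonian is $\nu_0I+(e+aJ^2+f)\circ\Phi_1-\int_0^1(\mathcal Dg)\circ\Phi_\sigma\,d\sigma$. To first order in $\mu$ it equals

$$\nu_0I+e+\langle f_0\rangle-2\Delta aJ+(a+a')J^2,\qquad |a'|\le C\varepsilon^2\mu d^{-C}.$$

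Replacing $I_*$ by $I_*+\Delta$ restores the form (9). Taylor's formula and Cauchy's estimates bound the new remainder by $C\varepsilon^2\mu^2d^{-C}$.

With $d=2^{-i}$ at step $i$ and initial $\mu=O(\varepsilon)$, the iteration converges quadratically. Each step preserves reality. Concatenating the flows on $\sigma$-intervals of length $2^{-i}$ and undoing the scaling proves the lemma. ∎

The actions range over the triangle $\eta,I\ge0$, $2\eta+I\le1$. Below, all sets of actions are understood within this triangle. Since $\beta>0$, the curve

$$\Gamma=\{J=0\}$$

joins the two axes. It cuts off a corner $\mathcal C$, of size comparable to $\varepsilon^2$, containing the origin.

## VI. Quantum dynamics

Set

$$P=\lfloor(\delta+1/N)^{-1/6}\rfloor,\qquad D=N^{1/6}\ge P .$$

We may assume $P$ is large, since otherwise (6) is trivial. An error is *negligible*, written $\approx$, if its norm is at most $Ce^{-cP}$.

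A state is *dilute* if it lies in $\hat\rho\le\lambda_0^2\varepsilon^2$. The large constant $\lambda_0$ is independent of $K$ and $\varepsilon$, and may be enlarged finitely many times. We choose $K\gg\lambda_0$, then $\varepsilon$ small, then $P$ large.

### A. Operator series

A *word* $w$ is a product of letters. The collective letters are $\hat u=N^{-1}\sum_x\sigma_x^+$, $\hat u^\dagger$ and $\hat\rho$, of degrees $1,1,2$. The local letters are the Pauli matrices. The length $\ell$ of a word is its degree plus its number of local letters, and its weight is $|w|_\lambda=\varepsilon^{\deg w}\lambda^{\ell}$.

For a formal series $F=\sum c_ww$, put

$$|F|_\lambda=\sum_w|c_w||w|_\lambda,\qquad \|F\|_\lambda=\max\Big\{\frac{|F|_\lambda}{N},\ \max_x\sum_{w\ni x}|c_w||w|_\lambda\Big\},$$

where $w\ni x$ means that $w$ has a local letter at site $x$. In particular, $\|V\|_\lambda\le C\delta$.

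We have $[\hat u,\hat u^\dagger]=(1-2\hat\rho)/N$ and $[\hat u,\hat\rho]=\hat u/N$. The commutator of a collective and a local letter is $1/N$ times a combination of local letters at the same site. Two local letters commute unless they share a site. The Leibniz rule therefore gives, for series made of words of lengths $\ell$ and $\ell'$ and for $1\le\lambda\le1/\varepsilon$,

$$\|[F,F']\|_\lambda\le C(\lambda\varepsilon)^{-2}\,\ell\ell'\,\|F\|_\lambda\|F'\|_\lambda. \tag{11}$$

We turn a series into an operator by discarding words longer than $D$. Each letter changes $N\hat\rho$ by at most one, and $\hat u^\dagger\hat u$ and $\hat u\hat u^\dagger$ are bounded by $\hat\rho+1/N$. A word of length at most $\sqrt N$ thus has norm at most $|w|_{2\lambda_0}$ on dilute states.

All our series have polynomially bounded norms at $\lambda=cK\gg\lambda_0$. Truncation therefore respects products and commutators on dilute states, up to the negligible error $N^C2^{-D}$. On the full Hilbert space, truncated series have norm at most $e^{CD}$.

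Let $\hat S$ be the total-spin quantum number. The quantum actions are

$$\hat A=(\hat\eta,\hat I),\qquad \hat\eta=\tfrac12-\hat S/N,\qquad \hat I=\hat\rho-\hat\eta .$$

They commute, and $N\hat A$ has integer spectrum. The angular-momentum identity

$$\hat q:=\hat\rho(1+N^{-1}-\hat\rho)-\hat u^\dagger\hat u=\hat\eta(1+N^{-1}-\hat\eta) \tag{12}$$

represents $\hat\eta$, and hence analytic functions of $\hat A$, by series on dilute states. A Pauli matrix is a component of a vector operator, so it changes $\hat S$ by at most one. A word of length $\ell$ therefore changes $N\hat A$ by at most $3\ell$.

**Lemma 2.** *Let $\sum_wH_w(t)$ be a Hamiltonian in which $H_w$ changes $N\hat A$ by at most $3\ell_w$. Given a set $\mathcal S$ of actions and $d>0$, let $\Pi_w$ project onto actions within $3\ell_w/N$ of the shell $0<\operatorname{dist}(A,\mathcal S)<d$. Suppose that*

$$\sum_w2^{\ell_w}\|H_w\Pi_w\|\le Nv,$$

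*where terms commuting with $\hat A$ may be omitted. Then for $0\le t\le cd/v$ its propagator obeys*

$$\big\|\Pi[\operatorname{dist}(\hat A,\mathcal S)\ge d]\;U(t)^{\pm1}\;\Pi[\mathcal S]\big\|\le e^{-cNd}.$$

*Proof.* We use exponential weights [17]. Let $F=\kappa N\min\{\operatorname{dist}(\hat A,\mathcal S),d\}$, with $\kappa$ a small constant. Split $H_w$ into at most $C\ell_w^2$ components with a definite change of $N\hat A$. Each is an average of conjugates of $H_w$ by functions of $\hat A$, up to phases, so its norm on the range of $\Pi_w$ is at most $\|H_w\Pi_w\|$.

Conjugation by $e^F$ multiplies matrix elements by factors between $e^{-3\kappa\ell_w}$ and $e^{3\kappa\ell_w}$. It leaves unchanged those that start outside the range of $\Pi_w$. Hence $\|e^FHe^{-F}-H\|\le CNv$, and Grönwall's inequality gives $\|e^FU(t)^{\pm1}e^{-F}\|\le e^{CNvt}$. The norm in question is at most $e^{CNvt-\kappa Nd}$. ∎

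We always use $d\ge cN^{-1/2}$. The resulting errors $e^{-c\sqrt N}$ remain negligible after multiplication by $O(P)$ operators of norm $e^{CD}$. In particular, Duhamel's formula lets us replace a Hamiltonian by one that agrees with it, up to a negligible error, on the region to which Lemma 2 confines the state.

### B. Change of frame

**Lemma 3.** *There is a 1-periodic unitary $Y(t)$ such that, on dilute states and up to a scalar,*

$$Y^\dagger HY-iY^\dagger\partial_tY\approx H':=N\big[\nu_0\hat I+e(\hat\eta)+\hat J\hat a(t)\hat J\big]+V'(t). \tag{13}$$

*Here $\hat J=\hat I-I_*(\hat\eta)$, and $\hat a,V'$ are Hermitian series with*

$$|\hat a-B_{22}|_\lambda=O(\varepsilon),\qquad \|V'\|_\lambda\le C_\varepsilon P^{-6},\qquad \lambda=cK .$$

*Up to errors $e^{-cN}$, the operators $Y^{\pm1}$ enlarge density thresholds comparable to $\varepsilon^2$ by at most a factor independent of $K$ and $\varepsilon$.*

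*Proof.* Let $g_\sigma$ generate the composition of the transformations leading to (5) and (9). Write its Taylor series in symmetrized collective words. Solve $i\partial_\sigma Y_\sigma=N\hat g_\sigma Y_\sigma$ with $Y_0=1$, and set $Y=Y_1$.

The generators of Section III start at degree two, and that of Lemma 1 is $O(\varepsilon^3)$. For a threshold $\rho'$ comparable to $\varepsilon^2$, Lemma 2 thus applies with $d=\rho'$ and $v\le C\rho'$. Using it on a bounded number of $\sigma$-intervals proves the last assertion.

For the same reason, each letter $b$ has a derivative $X_b=iN[g_\sigma,b]$ with $|X_b|_\lambda\le v_0|b|_\lambda$ for $1\le\lambda\le cK$. Once $\varepsilon$ is small, $v_0$ is independent of $K$ and $\varepsilon$. The series $X_b$ contains no new site.

Consider the Heisenberg equations $\partial_\sigma\chi(b)=\chi(X_b)$, with $\chi$ extended multiplicatively. They are analytic differential equations in the Banach algebra with norm $|\cdot|_\lambda$. Comparison of norms gives $|\chi(b)|_\lambda\le|b|_{\lambda e^{v_0\sigma}}$, and hence

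$$\|\chi(F)\|_\lambda\le\|F\|_{\lambda e^{v_0\sigma}}. \tag{14}$$

Let $\chi_{\sigma}$ be the solution from $\sigma$ to $1$. Only truncation errors contribute to $\partial_\sigma[Y_\sigma^\dagger\chi_\sigma(F)Y_\sigma]$. Thus $Y^\dagger FY\approx\chi_0(F)$ on dilute states, and likewise for each $Y_\sigma$.

Apply this to the new Hamiltonian,

$$Y^\dagger HY-N\int_0^1Y_\sigma^\dagger(\partial_t\hat g_\sigma)Y_\sigma\,d\sigma .$$

By (14), $V$ contributes a series of norm at most $C\delta$. If the letters are made to commute, the Heisenberg equations become Hamilton's equations, and the collective part becomes $N$ times (9).

It remains to restore the ordering in (13). A word needs at most $\ell^2$ transpositions, each producing a correction with a factor $1/N$. These corrections, and the explicit $1/N$ in (12), contribute at most $C_\varepsilon/N$ to $\|V'\|_\lambda$ after halving $\lambda$. Finally, $\delta+1/N\le P^{-6}$. ∎

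From now on $\varepsilon$ is fixed, constants may depend on it, and $U$ denotes the exact one-cycle propagator in this frame. We extend $e$ and $I_*$ boundedly outside the dilute region.

### C. States on the barrier stay there

**Lemma 4.** *There is a constant $M$ with the following property. For each $p\in\Gamma$ there is $r\in[P^{-3},P^{-1}]$ such that, with $\Pi_j=\Pi[|\hat A-p|\le jr]$,*

$$\|(1-\Pi_{2M})\,U^t\,\Pi_1\|\le C(1+|t|)e^{-cP}\qquad(t\in\mathbb Z).$$

*Proof.* We take $B$ positive definite. In the negative case, reverse the sign of the operator $\mathcal E$ below.

**Step 1: rational frequencies.** Write $p=(\eta_p,I_p)$ and $\Omega=(e'(\eta_p),\nu_0)$. Dirichlet's theorem gives an integer $1\le Q\le P^2$ and $\Omega^*\in(2\pi/Q)\mathbb Z^2$ with

$$|\Omega-\Omega^*|\le Cr,\qquad r=\frac1{QP}.$$

Pass to the frame rotating with $L=N\Omega^*\cdot\hat A$. Integrality gives $e^{iLQ}=1$. With $y=\hat A-p$, and dropping a constant, the Hamiltonian becomes $G(t)$, where

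$$\frac GN=(\Omega-\Omega^*)\cdot y+\big[e(\hat\eta)-e(\eta_p)-e'(\eta_p)y_1\big]+\hat J\hat a\hat J+\frac{V'}N. \tag{15}$$

Here $\hat a$ and $V'$ have been conjugated by $e^{iLt}$. Their bounds persist uniformly in $t$: the angles can be reduced modulo $2\pi$, and the argument for (14) applies to the generators $N\hat\eta$ and $N\hat I$. In particular, $\|V'\|_\lambda\le Cr^2$.

Introduce two more letters,

$$x_1=\hat q-\eta_p(1+N^{-1}-\eta_p),\qquad x_2=\hat\rho-\eta_p-I_p,$$

each of length one and weight $\lambda Mr$. By (12),

$$y_1=x_1(1+N^{-1}-\hat\eta-\eta_p)^{-1},\qquad y_2=x_2-y_1 .$$

The first term of (15) thus contains one new letter and a coefficient $O(r)$. The next two terms contain two new letters. In the enlarged alphabet,

$$\|G\|_\lambda\le C_Mr^2 .$$

Truncate this series, keeping it Hermitian, and call its propagator $\mathcal U(t)$. Words of length at most $\sqrt N$ still have norm at most $|w|_{2\lambda_0}$ on the range of $\Pi_{6M}$, because $r\ge N^{-1/2}$.

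Lemma 2 applies with $v=C_Mr^2$ and $d=r$, since $vQ=C_Mr/P$. Thus, for $0\le t\le Q$, the operators $\mathcal U(t)^{\pm1}$ enlarge any ball about $p$ of radius at most $5Mr$ by at most $r$, up to errors $e^{-c\sqrt N}$. By Duhamel's formula, the same holds up to negligible errors for $U^{\pm j}$ with $j\le Q$. On these balls, $U^{\pm Q}\approx\mathcal U(Q)^{\pm1}$ up to a phase.

**Step 2: nested commutators.** The letters $x_1,x_2$ commute with each other. Their commutators with any other letter are $1/N$ times polynomials of bounded degree and norm, containing no new site. Hence (11) holds in the enlarged alphabet with prefactor $C_M/r$. A commutator increases the total length by at most a constant.

At radius $\lambda/2$, the part of $G$ of length $\ell$ has norm at most $C_Mr^22^{-\ell}$. A nested commutator of parts of lengths $\ell_0,\dots,\ell_j$ therefore has series norm at most

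$$\Big(\frac{C_M}r\Big)^j\Big(\sum_i(\ell_i+C)\Big)^j\prod_{i=0}^j C_Mr^2\,\ell_i\,2^{-\ell_i}.$$

Use $X^j\le4^jj!\,e^{X/4}$ and sum over the lengths. For $j\le P$ all words have length $O(N^{1/3})$, so

$$\big\|[G(t_j),\dots[G(t_1),G(t_0)]\dots]\,\Pi_{6M}\big\|\le C_MNr^2(C_Mr)^jj!. \tag{16}$$

**Step 3: an almost conserved energy.** Replace $G$ by $zG$, and write the formal logarithm of its propagator at time $Q$ as $-iQ\sum_{j\ge0}z^{j+1}F_j$. The Magnus formula [18,10] expresses $QF_j$ as an integral over the ordered time simplex of $(j+1)!$ nested commutators of $j+1$ copies of $G$, with coefficients of modulus at most one. The total integration weight in $F_j$ is therefore at most $Q^j$. Define

$$\mathcal E=\frac1N\sum_{j=0}^nF_j,\qquad n=\lfloor cP\rfloor,$$

with $c$ small.

Expand $\mathcal U(Q)^\dagger F_j\,\mathcal U(Q)$ in its Dyson series through order $n-j$, keeping the exact integral remainder. A formal series commutes with its logarithm, so the explicit terms sum to $N\mathcal E$.

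Each of the $n+1$ remainders contains $n+1$ commutators, conjugated by some $\mathcal U(t)$, with integration weight at most $Q^{n+1}$. Step 1, (16) and $Qr=1/P$ give

$$\|[\mathcal U(Q),\mathcal E]\,\Pi_{4M}\|\le C_M(n+1)(C_M/P)^{n+1}(n+1)!+e^{-c\sqrt N}\le Ce^{-cP}. \tag{17}$$

By (16), the terms $j\ge1$ contribute at most $C_Mr^2/P$ to $\mathcal E$ on this ball. The leading term is the time average of (15). By (10), its two quadratic terms are together comparable to $y_1^2+\hat J^2$, and hence to $|y|^2$. As quadratic forms on the range of $\Pi_{4M}$,

$$c_1|y|^2-C_1r^2\le\mathcal E\le C_1(|y|^2+r^2). \tag{18}$$

The constants $c_1,C_1$ are independent of $M$, provided $P$ is large enough. Fix $M\ge3$ with $c_1(M-1)^2\ge7C_1$.

**Step 4: confinement.** Let $\mathcal E_c$ be the compression of $\mathcal E$ to the range of $\Pi_{4M}$. By (18), its further compression to $|y|\le2r$ is at most $5C_1r^2$. Its compression to $|y|\ge(M-1)r$ is at least $6C_1r^2$.

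Map the interval $[-C_1r^2,\,C_1(16M^2+1)r^2]$ affinely onto $[0,1]$. Let $X$ be the image of $\mathcal E_c$ and $\theta$ that of $\frac{11}2C_1r^2$. For $m=\lfloor c'P\rfloor$, put

$$W=\sum_{j\le\theta m}\binom mjX^j(1-X)^{m-j},$$

and extend $W$ by zero outside the ball.

For small $c'$, a product of $m$ factors $X$ changes $\hat A$ by at most $CmnD/N\le N^{-1/2}\le r$. On the range of $\Pi_1$, we may therefore evaluate $W$ using the first compression above. On the range of $\Pi_{4M}-\Pi_M$, we may use the second. Hoeffding's inequality for the binomial distribution yields

$$W\Pi_1\approx\Pi_1,\qquad W(1-\Pi_M)\approx0. \tag{19}$$

Set $Z=\Pi_{4M}\,\mathcal U(Q)\,\Pi_{4M}$. Step 1 and (17) give $[Z,X]\Pi_{3M}\approx0$. Expanding the commutator with $W$, we find

$$\|[Z,W]\Pi_{2M}\|\le m2^m\|[Z,X]\Pi_{3M}\|,$$

which is negligible for small $c'$.

By (19), $W\approx\Pi_MW\Pi_M$. By Step 1, $\mathcal U(Q)^{\pm1}$ maps the range of $\Pi_M$ into that of $\Pi_{2M}$, up to a negligible error. Hence $[\mathcal U(Q),W]\approx[Z,W]\Pi_{2M}$, and so $[U^Q,W]\approx0$.

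For any integer $j$, it follows that $U^{jQ}\Pi_1$ differs from $WU^{jQ}\Pi_1$ by at most $C(1+|j|)e^{-cP}$. By (19), the latter has negligible weight outside $\Pi_M$. The remaining fewer than $Q$ cycles enlarge this ball by at most $r$. ∎

### D. Proof of the theorem

Let $\Pi_{\rm in}=\Pi[\hat\rho\le c_2\varepsilon^2]$, with $c_2=1/(2\max\{1,\beta\})$. By (10), this region lies in $\mathcal C$ at a fixed positive distance from $\Gamma$. For large $P$ it misses every ball of radius $2Mr$ in Lemma 4. Taking the adjoint of that lemma at time $-t$ gives

$$\|\Pi_1U^t\Pi_{\rm in}\|\le C(1+t)e^{-cP}.$$

The strip $\mathcal T=\{\operatorname{dist}(A,\Gamma)\le P^{-3}/2\}$ is covered by $O(P^3)$ of the balls of radius $r$. After reducing $c$,

$$\|\Pi[\mathcal T]\,U^t\,\Pi_{\rm in}\|\le C(1+t)e^{-cP}. \tag{20}$$

The state cannot jump across this strip either. There $|J|\le CP^{-3}$, so Lemma 2 applies to (13) with

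$$\mathcal S=\mathcal C\setminus\mathcal T,\qquad d=P^{-3}/4,\qquad v=CP^{-6}.$$

In one cycle, or any fraction of one, the amplitude to pass from $\mathcal S$ to the complement of $\mathcal C$ is negligible. Consequently

$$\|(1-\Pi[\mathcal C])U^{t+1}\Pi_{\rm in}\|\le\|(1-\Pi[\mathcal C])U^{t}\Pi_{\rm in}\|+\|\Pi[\mathcal T]U^t\Pi_{\rm in}\|+Ce^{-cP}.$$

Summing and using (20) bounds the escape amplitude by $C(1+t)^2e^{-cP}$, also at non-integer times.

Finally, take $\varepsilon^2$ to be a large fixed multiple of $\rho_*$. By Lemma 3, $Y(0)^\dagger$ maps the allowed initial states into the range of $\Pi_{\rm in}$, and $Y(t)$ maps the range of $\Pi[\mathcal C]$ into $\hat\rho\le\Lambda\rho_*$. Both statements hold up to negligible errors. Decreasing $c$ gives (6).

The estimates use only $B$ and bounds on the generators and the remainder in (5). They are therefore locally uniform in the drive. ∎

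## VII. Relevance to trapped ions

Reference [4] proposed a realization with trapped ions. Real chains have slightly non-uniform couplings, open ends, stray fields and unequal pulse areas. Each of these breaks the conservation of total spin, and each is covered by (1) if it is weak and repeats from cycle to cycle. A small density of preparation errors is also allowed. Decoherence is not included, and our constants are not optimized for present system sizes.

## VIII. Conclusion

We have proved that period doubling in the kicked LMG model survives arbitrary weak few-body perturbations for a stretched-exponential time. The result needs neither a high driving frequency nor any symmetry of the perturbation, and it protects a space of states with positive entropy density.

The theorem is a lower bound on the lifetime. It does not assert an infinite lifetime at fixed $\delta>0$. At $\delta=0$ it gives $\exp(cN^{1/6})$, which is weaker than the exponential dependence on $N$ seen numerically in the maximal-spin sector [4]. The exponent $1/6$ equals the classical Nekhoroshev exponent for two convex actions and a periodic drive [15], and we do not know whether it is optimal here. It also remains open how far the barrier can be pushed towards the edge of the classical island.
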